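# A short proof of the Aliaga–Rueda Zoca differentiability theorem for Lipschitz-free spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliaga and Rueda Zoca proved that Gâteaux and Fréchet differentiability of the norm coincide at finitely supported points of the Lipschitz-free space over a bounded, uniformly discrete metric space. They also characterised these points metrically. We prove their theorem directly, with one test function and one telescoping sum. The proof shows more: the norm is affine on an explicit ball around the point. We also correct one word in the original metric condition.

## 1. Introduction

Let $(M,d)$ be a metric space with base point $0$. Let $\mathrm{Lip}_0(M)$ be the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant $\|\cdot\|_L$. The Lipschitz-free space $\mathcal F(M)$ is the closed linear span of the evaluations $\delta_x$ in $\mathrm{Lip}_0(M)^*$. Thus
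$$\|\nu\|=\sup\{g(\nu): g\in \mathrm{Lip}_0(M),\ \|g\|_L\le1\}.$$
We write
$$m_{x,y}=\frac{\delta_x-\delta_y}{d(x,y)}\quad(x\ne y),\qquad [s,t]=\{x\in M: d(s,x)+d(x,t)=d(s,t)\}.$$

Every finitely supported element of norm one is a finite convex combination of molecules $m_{x,y}$ [13, Proposition 3.16]. As in [2], such a representation, with positive coefficients, is part of the data.

**Theorem.** *Suppose that $\theta=\inf_{u\ne v}d(u,v)>0$. Let*
$$\mu=\sum_{i=1}^n\lambda_i m_{x_i,y_i},\qquad \lambda_i>0,\qquad \sum_{i=1}^n\lambda_i=\|\mu\|=1,$$
*and let $f\in\mathrm{Lip}_0(M)$ satisfy $\|f\|_L=f(\mu)=1$. The following are equivalent.*

**(i)** *The norm of $\mathcal F(M)$ is Fréchet differentiable at $\mu$.*

**(ii)** *The norm of $\mathcal F(M)$ is Gâteaux differentiable at $\mu$.*

**(iii)** *Both of the following hold.*

- **(a)** *Any two indices $j\neq k$ occur in a finite sequence $i_1,\dots,i_m\in\{1,\dots,n\}$ such that, with $i_{m+1}=i_1$,*
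$$\sum_{p=1}^m d(x_{i_p},y_{i_p})=\sum_{p=1}^m d(x_{i_p},y_{i_{p+1}}).\tag{1}$$
- **(b)** *For every $x\in M$ there are $s\ne t$ in $\{x_1,y_1,\dots,x_n,y_n\}$ such that $f(t)-f(s)=d(t,s)$ and $x\in[s,t]$.*

**(iv)** *We have $\|\mu+\nu\|=1+f(\nu)$ for all $\nu\in\mathcal F(M)$ with*
$$\|\nu\|\le r:=\theta\,\min_i\frac{\lambda_i}{d(x_i,y_i)}.$$

### Previous results

Becerra Guerrero, López-Pérez and Rueda Zoca [3] showed that $\mathcal F(M)$ can have a point of Fréchet differentiability only if $M$ is bounded and uniformly discrete. For such $M$, Procházka and Rueda Zoca [10, Theorem 4.3] treated the case where all the $y_i$ coincide.

The equivalence of (i), (ii) and (iii) for bounded, uniformly discrete $M$ is the main theorem of Aliaga and Rueda Zoca [2, Theorem 3.5]. Their wording also requires $i_1,\dots,i_m$ to be *different*. With that word the theorem is false for some representations of $\mu$. Section 3 gives a six-point counterexample, and proves that the original wording holds for a suitable representation of every $\mu$.

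The proof in [2] is the only earlier proof I know. Later work on strong subdifferentiability [4] quotes the result. In finite optimal transport, Acciaio and Neumann [1] characterise uniqueness of dual solutions by connectivity of a graph; see also [6, 12]. That criterion is the counterpart of condition (a). It does not address (b), or Fréchet differentiability over an infinite space.

### What is new

The main contribution is the proof in Section 2. The argument in [2] has four parts:

1. an existence and uniqueness theory for systems of difference inequalities (Lemmas 2.2 and 2.3);
2. a case analysis turning their solutions into Lipschitz functions, followed by an extension theorem (proof of Theorem 2.4);
3. an argument with approximate segments and extremal extensions (proof of Theorem 3.1);
4. error estimates around cycles and along segments, followed by Šmulyan's lemma.

Here the single test function (4) replaces the first three parts, and the telescoping sum (6) replaces the fourth. The proof quotes no theorem and involves no approximation. It also yields the stronger conclusion (iv), which is not in [2], with a sharp radius. Boundedness of $M$ is not assumed, although it follows from (b).

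The devices used are classical. Raising a potential on a reachable set is the dual step of the Hungarian method [7]. The minimum in (4) has the form of McShane's formula [8]. Summing inequalities along chains is familiar from Rockafellar [11]. Graphs of pairs on which a function attains its Lipschitz constant appear, for example, in [9].

## 2. Proof of the theorem

The implications (iv)⇒(i)⇒(ii) are immediate. We restate (iii), and then prove (ii)⇒(iii)⇒(iv).

Put $a_i=\lambda_i/d(x_i,y_i)$. For any function $h$ on $M$, write $h(\mu)=\sum_i a_i\,(h(x_i)-h(y_i))$. Define
$$\sigma(u,v)=d(u,v)-f(u)+f(v)\ge0,$$
and write $u\succeq v$ if $\sigma(u,v)=0$. Since $f(\mu)=1$, we have $x_i\succeq y_i$ for all $i$. On the indices $1,\dots,n$, draw an arrow $i\to j$ whenever $x_i\succeq y_j$.

### Restating (iii)

Conditions (a) and (b) say, respectively:

- **(A)** every index can be reached from every other by following arrows;
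- **(B)** for every $x\in M$ there are $i,j$ with $x_i\succeq x\succeq y_j$.

Indeed, the right side of (1) minus the left side equals $\sum_p\sigma(x_{i_p},y_{i_{p+1}})$. So (1) means $i_1\to\dots\to i_m\to i_1$, and (a) is (A).

Next, the identity
$$\sigma(t,x)+\sigma(x,s)=\sigma(t,s)+\big(d(t,x)+d(x,s)-d(t,s)\big)$$
shows that
$$t\succeq x\succeq s\iff t\succeq s\ \text{ and }\ x\in[s,t].\tag{2}$$
In particular $\succeq$ is transitive. As $x_i\succeq y_i$ for all $i$, (b) implies (B). Conversely, (B) gives (b) with $t=x_i$ and $s=y_j$. If these two points coincide, then $x=x_i$ and we take $s=y_i$ instead.

### (ii)⇒(iii): one test function

By (ii), $f$ is the only $g\in\mathrm{Lip}_0(M)$ with $\|g\|_L\le 1$ and $g(\mu)=1$. Indeed, for such $g$ the function $t\mapsto\|\mu+t\nu\|-g(\mu+t\nu)$ has a minimum at $0$, so $g(\nu)$ is the derivative of the norm in the direction $\nu$.

Fix an index $k$, and choose $\varepsilon>0$ smaller than every nonzero $\sigma(x_i,y_j)$. Put $c_j=\varepsilon$ if $j$ can be reached from $k$ (including $j=k$), and $c_j=0$ otherwise. Then
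$$c_i\le c_j+\sigma(x_i,y_j)\quad\text{for all }i,j,\tag{3}$$
because $c_i>c_j$ rules out the arrow $i\to j$. Define
$$h(x)=\min_j\big(c_j+\sigma(x,y_j)\big),\qquad x\in M.\tag{4}$$

By (3) and the choice $j=i$, we have $h(x_i)=c_i\ge h(y_i)$. Hence $h(\mu)\ge0$. Moreover,
$$f+h=\min_j\big(c_j+f(y_j)+d(\cdot,y_j)\big)$$
is 1-Lipschitz. So $g=f+h-h(0)$ satisfies $\|g\|_L\le1$ and $1\le g(\mu)\le\|\mu\|=1$. By uniqueness $g=f$. Thus $h$ is constant, with value $h(x_k)=\varepsilon$.

It follows that $c_i=h(x_i)=\varepsilon$ for every $i$. Since $k$ was arbitrary, this is (A).

Formula (4) now reads $\min_j\sigma(x,y_j)=0$, so every $x$ satisfies $x\succeq y_j$ for some $j$. Apply the same conclusion to $-\mu=\sum_i\lambda_i m_{y_i,x_i}$ and $-f$. This reverses $\succeq$ and gives $x_i\succeq x$ for some $i$. Hence (B) holds.

### (iii)⇒(iv): one telescoping sum

Let $g\in\mathrm{Lip}_0(M)$ with $\|g\|_L\le1$, and put $h=g-f$. Since $h(u)-h(v)\le\sigma(u,v)$, the relation $u\succeq v$ implies $h(u)\le h(v)$. In particular,
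$$e_i:=h(y_i)-h(x_i)\ge0,\qquad\text{and}\qquad\sum_i a_ie_i=-h(\mu)=1-g(\mu).\tag{5}$$

Let $u,v\in M$. By (B) there are $j,k$ with $u\succeq y_j$ and $x_k\succeq v$. By (A) there is a path $j=i_1\to\dots\to i_m=k$ without repeated indices, where $m=1$ if $j=k$. Follow $h$ along the list
$$u,\ y_{i_1},\ x_{i_1},\ y_{i_2},\ x_{i_2},\ \dots,\ y_{i_m},\ x_{i_m},\ v.$$
It drops by $e_{i_p}$ from $y_{i_p}$ to $x_{i_p}$, and it does not drop at any other step. Therefore, by (5),
$$h(u)-h(v)\le e_{i_1}+\dots+e_{i_m}\le\frac{1-g(\mu)}{\min_i a_i}.\tag{6}$$

Distinct points are at distance at least $\theta$, so (6) gives $r\|h\|_L\le1-g(\mu)$. Hence, for $\|\nu\|\le r$,
$$g(\mu+\nu)=g(\mu)+h(\nu)+f(\nu)\le1+f(\nu).$$
Equality holds for $g=f$. Taking the supremum over $g$ proves (iv). ∎

## 3. The original wording of condition (a)

Let (a′) be condition (a) with the extra requirement that $i_1,\dots,i_m$ be different, as in [2, Theorem 3.5]. Since (a′) implies (a), the sufficiency assertion of [2] is contained in our theorem. Necessity of (a′) can fail.

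**Example.** Let $M=\{0,1,2\}\times\{0,1\}$ with the $\ell_1$ metric and base point $(0,0)$. Label its points according to the picture
$$\begin{matrix}x_1&y_2&x_3\\ y_1&x_2&y_3\end{matrix}$$
so that $y_1=(0,0)$. Then $d(x_i,y_j)=1$ when $|i-j|\le1$, while $d(x_1,y_3)=d(x_3,y_1)=3$. Put
$$\mu=\tfrac13(m_{x_1,y_1}+m_{x_2,y_2}+m_{x_3,y_3}),\qquad f(x_i)=1,\qquad f(y_i)=0.$$
Then $\|f\|_L=f(\mu)=\|\mu\|=1$. We have arrows $1\leftrightarrow2\leftrightarrow3$, so (A) holds. Every point is some $x_i$ or $y_i$, so (B) holds. The norm is therefore Fréchet differentiable at $\mu$.

A sequence of different indices containing $1$ and $3$ has length $m\in\{2,3\}$, so $1$ and $3$ are cyclically adjacent in it. The left side of (1) is then $m$, and the right side is at least $m+2$. Thus (a′) fails.

The slip originates in [2, Lemma 2.3]: a path from $j$ to $k$ and a path back may have to share an intermediate index.

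The original wording is nevertheless correct if one may choose the representation.

**Proposition.** *Split each term $\lambda_i m_{x_i,y_i}$ into two equal halves. For the resulting representation of $\mu$, the theorem holds with (a′) in place of (a).*

*Proof.* It suffices to derive (a′) from (A). Each old index now has two copies, and arrows between copies are determined by the old indices. The two copies of one index are joined by arrows in both directions, so they form a cycle.

Given copies of old indices $j\ne k$, take a path without repetitions from $j$ to $k$ in the old graph, and another from $k$ to $j$. Use the given copies at the endpoints. For intermediate indices, use first copies on the way out and second copies on the way back. The resulting cycle has no repetitions. ∎

## 4. Two complements

**The radius is sharp.** Let $M=\{0,1,\dots,n\}$, with $d(i,0)=1$ and $d(i,j)=2$ for distinct $i,j\ge1$. Then $\mathcal F(M)=\ell_1^n$ with unit vectors $\delta_i$. For $\mu=\sum_i\lambda_i m_{i,0}$ we get $r=\min_i\lambda_i$. The identity in (iv) fails for $\nu=-t\delta_i$ as soon as $t>\lambda_i$.

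**Tensor products.** Conclusion (iv) also gives the tensor product theorem of [2], without repeating the main proof for vector-valued functions.

**Corollary** ([2, Theorem 4.1]). *Let $\mu$ satisfy the equivalent conditions of the theorem. Let $z$ be a norm-one point of Gâteaux (respectively Fréchet) differentiability of a real Banach space $X$. Then $\mu\otimes z$ is a point of Gâteaux (respectively Fréchet) differentiability of $\mathcal F(M)\widehat\otimes_\pi X$.*

*Proof.* Choose $z^*\in X^*$ with $\|z^*\|=z^*(z)=1$. For $\eta\ge0$ put
$$\omega(\eta)=\sup\{\|v^*-z^*\|:\ \|v^*\|\le1,\ v^*(z)\ge1-\eta\}.$$
Šmulyan's lemma [5, Theorem I.1.4] says that Gâteaux differentiability at $z$ is equivalent to $\omega(0)=0$, and Fréchet differentiability to $\omega(\eta)\to0$ as $\eta\to0$.

The dual of the tensor product is $\mathcal L(\mathcal F(M),X^*)$. Let $T$ lie in its unit ball, with $(T\mu)(z)\ge1-\eta$. For $\|\nu\|\le r/2$, put $w_\pm=\mu\pm\nu$. By (iv) and $r\le1$, we have $\|w_\pm\|=f(w_\pm)\ge\frac12$.

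The two numbers $f(w_\pm)-(Tw_\pm)(z)$ are nonnegative, and their sum is at most $2\eta$. So each functional $Tw_\pm/f(w_\pm)$ has norm at most $1$ and value at least $1-4\eta$ at $z$. Hence
$$\|Tw_\pm-f(w_\pm)z^*\|\le f(w_\pm)\,\omega(4\eta).$$
Since $\nu=(w_+-w_-)/2$ and $f(w_+)+f(w_-)=2$, we get $\|T\nu-f(\nu)z^*\|\le\omega(4\eta)$. Thus
$$\|T-f\otimes z^*\|\le\frac2r\,\omega(4\eta).$$
Šmulyan's lemma at $\mu\otimes z$ gives both assertions. ∎

## References

[1] B. Acciaio and B. A. Neumann, *Characterization of transport optimizers via graphs and applications to Stackelberg–Cournot–Nash equilibria*, arXiv:2306.03843.

[2] R. J. Aliaga and A. Rueda Zoca, *Points of differentiability of the norm in Lipschitz-free spaces*, J. Math. Anal. Appl. 489 (2020). Numbering and wording refer to arXiv:2003.01439.

[3] J. Becerra Guerrero, G. López-Pérez and A. Rueda Zoca, *Octahedrality in Lipschitz-free Banach spaces*, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 447–460.

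[4] C. Cobollo, S. Dantas, P. Hájek and M. Jung, *On the strongly subdifferentiable points in Lipschitz-free spaces*, Banach J. Math. Anal. 19 (2025); arXiv:2406.01269.

[5] R. Deville, G. Godefroy and V. Zizler, *Smoothness and Renormings in Banach Spaces*, Longman, 1993.

[6] W. Ford, *Quantitative uniqueness of Kantorovich potentials*, arXiv:2603.29595.

[7] H. W. Kuhn, *The Hungarian method for the assignment problem*, Naval Res. Logist. Quart. 2 (1955), 83–97.

[8] E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934), 837–842.

[9] S. Ostrovska and M. I. Ostrovskii, *Isometric structure of transportation cost spaces on finite metric spaces*, arXiv:2112.02689.

[10] A. Procházka and A. Rueda Zoca, *A characterisation of octahedrality in Lipschitz-free spaces*, Ann. Inst. Fourier 68 (2018), 569–588.

[11] R. T. Rockafellar, *Characterization of the subdifferentials of convex functions*, Pacific J. Math. 17 (1966), 497–510.

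[12] T. Staudt, S. Hundrieser and A. Munk, *On the uniqueness of Kantorovich potentials*, arXiv:2201.08316.

[13] N. Weaver, *Lipschitz Algebras*, 2nd ed., World Scientific, 2018.
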